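\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\tQ}{\mathcal{Q}}
\newcommand{\tX}{\mathcal{X}}
\newcommand{\tZ}{\mathcal{Z}}
\newcommand{\tD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of Super-Resolution for\\ Overcomplete Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Li, Prater, Shen and Tang says that total mass minimization
identifies the factors of an $n\times n\times n$ tensor, up to rank
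$n^{17/16}/\polylog(n)$, under three deterministic conditions. We give a short
proof that uses only linear algebra and the Cauchy--Schwarz and AM--GM
inequalities. The tangent spaces at the rank-1 terms are nearly orthogonal, which
yields a candidate dual certificate. One scalar inequality then locates all of its
maximizers. The proof avoids a step of the original argument that Kivva and
Potechin reported to be flawed. A few more lines raise the admissible rank to
$n^{5/4}/\polylog(n)$.

\medskip\noindent
\textbf{Keywords:} Dual certificate, Super-resolution, Tensor decomposition,
Tensor nuclear norm
\end{abstract}

\section{Introduction}

A third-order tensor can determine its rank-1 terms even when they outnumber the
dimension. Li, Prater, Shen and Tang \cite{LPST} asked when such an
\emph{overcomplete} decomposition is singled out by convex optimization, and gave
sufficient conditions in terms of the geometry of the factors. This work proves
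their theorem by a simpler route.

\subsection{The Tensor Decomposition Problem}

Let $\K=\mathbb{S}^{n-1}\times\mathbb{S}^{n-1}\times\mathbb{S}^{n-1}$. We observe
\begin{equation}\label{eq:true}
\tT=\sum_{p=1}^r\lambda_p\tT_p,\qquad \tT_p=u_p\otimes v_p\otimes w_p,\qquad
\lambda_p>0,\quad (u_p,v_p,w_p)\in\K,
\end{equation}
and wish to recover the factors. The tensor $\tT_p$ determines its unit factors
only up to the four-point set
\[
S_p=\{(s_1u_p,s_2v_p,s_3w_p):\ s_1,s_2,s_3\in\{\pm1\},\ s_1s_2s_3=1\}.
\]
We write $S=\bigcup_pS_p$.

\subsection{The Super-Resolution Framework}

The entries of $\tT$ are moments of the measure
$\mu^\star=\sum_p\lambda_p\delta_{(u_p,v_p,w_p)}$. The estimator studied in
\cite{LPST} searches over nonnegative Borel measures on $\K$:
\begin{equation}\label{eq:method}
\operatorname*{minimize}_{\mu\ge0}\ \mu(\K)\quad\text{subject to}\quad
\tT=\int_\K x\otimes y\otimes z\dif\mu .
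\end{equation}
Its value is the tensor nuclear norm \cite{FL}. We call $\mu^\star$ the
\emph{unique solution up to sign ambiguity} if the minimizers of
\eqref{eq:method} are exactly the measures that are concentrated on $S$ and give
mass $\lambda_p$ to each $S_p$.

\section{Main Results}

Let $U,V,W\in\R^{n\times r}$ have columns $u_p,v_p,w_p$, let $\odot$ be the
entrywise product, and let $\|\cdot\|$ be the Euclidean norm of a vector or the
spectral norm of a matrix. Fix a constant $c>0$ and polynomials $\tau,\kappa$,
where $\tau$ has positive coefficients. The hypotheses are those of \cite{LPST}.

\medskip\noindent\textbf{Assumption I: Incoherence condition.}
\[
\Delta:=\max_{p\ne q}\max\{|\ip{u_p}{u_q}|,|\ip{v_p}{v_q}|,|\ip{w_p}{w_q}|\}
\le\frac{\tau(\log n)}{\sqrt n}.
\]
\textbf{Assumption II: Bounded spectral norm condition.}
\[
\sigma:=\max\{\|U\|,\|V\|,\|W\|\}\le1+c\sqrt{r/n}.
\]
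\textbf{Assumption III: Gram isometry condition.}
\[
\Gamma:=\max_{(X,Y)\in\{(U,V),(U,W),(V,W)\}}\|(X^\top X)\odot(Y^\top Y)-I\|
\le\kappa(\log n)\frac{\sqrt r}{n}.
\]

\begin{theorem}[{\cite[Theorem 1]{LPST}}]\label{thm:main}
Let the factors in \eqref{eq:true} satisfy Assumptions I, II and III, and let
\[
r\le\frac{n^{17/16}}{32c^2\sqrt{15\tau(\log n)}}.
\]
If $n$ is large enough, then $\mu^\star$ is the unique solution of
\eqref{eq:method} up to sign ambiguity.
\end{theorem}

Changing only the last step of the proof gives a wider range. Throughout, put
$L=1+\tau(\log n)+\kappa(\log n)$.

\begin{theorem}\label{thm:ext}
There is $c_0>0$, depending only on $c$, such that Theorem~\ref{thm:main} remains
true with the rank bound $r\le c_0n^{5/4}/L$.
\end{theorem}

Both theorems are deterministic, and neither restricts the positive weights
$\lambda_p$.

\section{Prior Art and Inspirations}

Certifying a sparse measure by an interpolating polynomial is the method of
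Cand\`es and Fernandez-Granda \cite{CF}. Tang and Shah \cite{TS} applied it to
symmetric tensors that are not overcomplete. From \cite{LPST} we take the duality
criterion, the minimal energy pre-certificate, and the idea of comparing it with
$\sum_p\tT_p$. That pre-certificate is a tensor analog of the vanishing-derivatives
pre-certificate of Duval and Peyr\'e \cite{DP}. The analysis in \cite{LPST} bounds
its coefficients through an iteration scheme and estimates the $2\to p$ norms of
the factor matrices. It then treats far, near vertex and near band regions
separately, using an angular parametrization, a Hessian estimate and trigonometric
power series. None of these steps is needed here.

The closest later work is by Kivva and Potechin \cite{KP}. For independent
uniformly random factors they construct an exact certificate up to rank
$n^{3/2}/\polylog(n)$, and show that degree-4 sum-of-squares can find and verify
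it. In the random model this is stronger than our results, but it does not cover
all factors satisfying Assumptions I--III. A footnote in their introduction
reports a flaw in \cite{LPST} when $r>n/\polylog(n)$: a contraction estimate proved
for late iterates is applied to all iterates. This concerns the coefficient bound
\cite[Appendix C]{LPST}, which we do not use. We know of no other proof of
Theorem~\ref{thm:main}.

Three further ingredients have precedents. The summation map $\Phi$ on tangent
spaces, defined below, is the one whose least singular value governs the condition
number of Breiding and Vannieuwenhoven \cite{BV}. Bounding the start of a Neumann
series in spectral norm and its tail in Frobenius norm is a device from the matrix
completion analysis of Cand\`es and Recht \cite{CR}. Ge and Ma \cite{GM} observed
that the near-maximizers of a random sum of cubes lie close to its factors, and the
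Cauchy--Schwarz step in our proof of Theorem~\ref{thm:ext} is their Claim~1. What we
add is a deterministic near-orthogonality bound for the tangent spaces
(Lemma~\ref{lem:orth}) and a dichotomy for exact maximizers (Lemma~\ref{lem:gap}).
All the facts we use are proved below.

\section{Duality and Dual Certificates}

We identify a tensor with its trilinear form,
$\tZ(x,y,z)=\ip{\tZ}{x\otimes y\otimes z}$, and write $\tZ(\cdot,y,z)$ for the
vector that represents $x\mapsto\tZ(x,y,z)$. The spectral norm
$\|\tZ\|=\max_\K\tZ(x,y,z)$ is at most the Frobenius norm $\|\tZ\|_F$. The following
standard criterion is \cite[Proposition 1]{LPST}.

\begin{proposition}\label{pro:bip}
Suppose that $\tT_1,\dots,\tT_r$ are linearly independent and that a tensor $\tQ$
has the \emph{Boundedness and Interpolation Property}
\begin{equation}\label{eq:bip}
\tQ(x,y,z)=1\ \text{ on }S,\qquad \tQ(x,y,z)<1\ \text{ on }\K\setminus S.
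\end{equation}
Then $\mu^\star$ is the unique solution of \eqref{eq:method} up to sign ambiguity.
\end{proposition}

\begin{proof}
Every feasible $\mu$ satisfies
$\mu(\K)\ge\int\tQ(x,y,z)\dif\mu=\ip{\tQ}{\tT}=\sum_p\lambda_p=\mu^\star(\K)$,
with equality exactly when $\mu$ is concentrated on $S$. By linear independence the
sets $S_p$ are disjoint. A measure concentrated on $S$ is therefore feasible exactly
when $\sum_p\mu(S_p)\tT_p=\sum_p\lambda_p\tT_p$, that is, when
$\mu(S_p)=\lambda_p$ for all $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof Outline}

We first correct $\tQ_0=\sum_p\tT_p$, by a tensor of small spectral norm, so that
every point of $S$ becomes a critical point with value $1$. We then show that a
global maximizer of the corrected form either lies in $S$ or is almost orthogonal
to all the factors. In the second case its value would be less than $1$, which is
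impossible.

The errors are measured by
\[
\eps=\Gamma+2\Delta\sigma^2,\qquad
\eta=\Delta\sigma^2+3\Gamma(\sigma^3+\eps\sqrt r).
\]
Since $\sigma\ge1$, we have $\eps\le2\eta$. For a point $(x,y,z)\in\K$ we always
write
\[
a_p=\ip{u_p}{x},\qquad b_p=\ip{v_p}{y},\qquad c_p=\ip{w_p}{z},\qquad
m_p=\tfrac13(a_p^2+b_p^2+c_p^2)\in[0,1].
\]
The AM--GM inequality and the definition of $\sigma$ give
\begin{equation}\label{eq:m}
|a_pb_pc_p|\le m_p^{3/2},\qquad \sum_pm_p\le\sigma^2.
\end{equation}

\subsection{Minimal Energy Construction}

The tangent space to the set of rank-1 tensors at $\tT_p$ is
\[
\mathbb{T}_p=\{\alpha\otimes v_p\otimes w_p+u_p\otimes\beta\otimes w_p
+u_p\otimes v_p\otimes\gamma:\ \alpha,\beta,\gamma\in\R^n\}.
\]
Let $P_p$ be the orthogonal projection onto $\mathbb{T}_p$. Give the external direct
sum $\bigoplus_p\mathbb{T}_p$ the Hilbert norm $(\sum_p\|\tX_p\|_F^2)^{1/2}$, and
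consider the summation map and its adjoint,
\[
\Phi(\tX_1,\dots,\tX_r)=\sum_p\tX_p,\qquad \Phi^*\tZ=(P_1\tZ,\dots,P_r\tZ).
\]
Operator norms of these maps refer to this norm and the Frobenius norm.

\begin{lemma}[Near-orthogonality]\label{lem:orth}
$\|\Phi^*\Phi-I\|\le\eps$.
\end{lemma}

The proof is in Appendix~\ref{app:orth}. When $\eps<1$, the lemma shows that $\Phi$
is injective, so the tensors $\tT_p\in\mathbb{T}_p$ are linearly independent. It also
lets us solve the equations $P_p\tQ=\tT_p$ for all $p$ at once.

\begin{lemma}[Pre-certificate]\label{lem:pre}
If $\eta\le1/8$, there is a tensor $\tQ$ such that, for every $p$,
\begin{equation}\label{eq:stat}
\tQ(\cdot,v_p,w_p)=u_p,\qquad \tQ(u_p,\cdot,w_p)=v_p,\qquad \tQ(u_p,v_p,\cdot)=w_p,
\end{equation}
and
\begin{equation}\label{eq:close}
\|\tQ-\tQ_0\|\le3\Gamma(\sigma^3+\eps\sqrt r)=\eta-\Delta\sigma^2.
\end{equation}
\end{lemma}

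The proof is in Appendix~\ref{app:pre}. By \eqref{eq:stat}, the form $\tQ$ equals
$1$ on $S$. In particular $\|\tQ\|\ge1$.

\subsection{Locating the Maximizers}

To bound $\tQ$ on all of $\K$, it is enough to examine the points where it is
largest. At such a point, the remainder in the expansion around a factor is
controlled by the maximum itself. This leads to the following dichotomy, proved in
Appendix~\ref{app:gap}.

\begin{lemma}[Dichotomy]\label{lem:gap}
Let $\tQ$ satisfy \eqref{eq:stat} and \eqref{eq:close}, and let $(x,y,z)$ maximize
$\tQ$ over $\K$. Then either $(x,y,z)\in S$, or $m_p\le6\eta$ for every $p$.
\end{lemma}

\subsection{Combining the Estimates}\label{sec:combine}

Put $\rho=\max\{1,r/n\}$, so that $r\le\rho n$. With implied constants depending
only on $c$, Assumptions I--III give
\[
\Delta\le\frac{L}{\sqrt n},\qquad \sigma^2=O(\rho),\qquad
\Gamma\le L\sqrt{\frac{\rho}{n}},\qquad \eps=O\Big(\frac{L\rho}{\sqrt n}\Big),
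\]
and therefore
\begin{equation}\label{eq:size}
\eta=O\big(L^2\rho^2/\sqrt n\big).
\end{equation}
The rank bound in Theorem~\ref{thm:main} implies $\rho=O(n^{1/16})$ for large $n$.
Hence $\eta\sigma^4=O(L^2n^{-1/4})$, and for large $n$ we have
\[
\eta\le\eta\sigma^4\le1/8.
\]
Take $\tQ$ from Lemma~\ref{lem:pre}. If it had a maximizer outside $S$, then
\eqref{eq:close}, \eqref{eq:m} and Lemma~\ref{lem:gap} would give, at that point,
\begin{equation}\label{eq:last}
1\le\|\tQ\|\le\eta+\sum_p|a_pb_pc_p|\le\eta+\sqrt{6\eta}\sum_pm_p
\le\eta+\sqrt{6\eta}\,\sigma^2\le\frac18+\frac{\sqrt3}{2}<1.
\end{equation}
So all maximizers of $\tQ$ on the compact set $\K$ lie in $S$, where $\tQ=1$. This
is \eqref{eq:bip}. The $\tT_p$ are linearly independent because $\eps\le1/4$, and
Proposition~\ref{pro:bip} completes the proof of Theorem~\ref{thm:main}.
\hfill$\square$

\section{Extension: Proof of Theorem \ref{thm:ext}}

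For large $n$ the new rank bound gives $\rho\le c_0n^{1/4}/L$. By \eqref{eq:size}
and the estimates preceding it, both $\eta$ and $\Delta\sigma^4$ are $O(c_0^2)$.
Choose $c_0$ so that $\eta\le1/100$ and $\Delta\sigma^4\le1/4$. The three lemmas
apply, and only \eqref{eq:last} has to be replaced.

At a maximizer outside $S$, Lemma~\ref{lem:gap} gives $|a_p|\le\sqrt{18\eta}$ for
all $p$. Let $s=\sum_p|a_p|^3=\ip{x}{\sum_pa_p|a_p|u_p}$. Then
\[
s^2\le\Big\|\sum_pa_p|a_p|u_p\Big\|^2\le\sum_pa_p^4+\Delta\Big(\sum_pa_p^2\Big)^2
\le\sqrt{18\eta}\,s+\Delta\sigma^4,
\]
so $s\le\sqrt{18\eta}+1/2$. The same bound holds for $\sum_p|b_p|^3$ and
$\sum_p|c_p|^3$. Since $|a_pb_pc_p|\le(|a_p|^3+|b_p|^3+|c_p|^3)/3$, we reach the
contradiction
\[
1\le\|\tQ\|\le\eta+\sqrt{18\eta}+\tfrac12<0.94.
\]
The proof ends as in Section~\ref{sec:combine}. \hfill$\square$

\section{Conclusion}

The theorem of \cite{LPST} follows from the near-orthogonality of the tangent
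spaces and a single expansion at a maximizer. The same argument reaches rank
$n^{5/4}/\polylog(n)$. We leave open whether Assumptions I--III suffice up to the
rank $n^{3/2}/\polylog(n)$ known for random factors \cite{KP}.

\appendix

\section{Proof of Lemma \ref{lem:orth}}\label{app:orth}

\begin{proof}
By moving multiples of $\tT_p$ into the first summand, write each
$\tX_p\in\mathbb{T}_p$ as
\begin{equation}\label{eq:split}
\tX_p=\alpha_p\otimes v_p\otimes w_p+u_p\otimes\beta_p\otimes w_p
+u_p\otimes v_p\otimes\gamma_p,\qquad \beta_p\perp v_p,\quad\gamma_p\perp w_p.
\end{equation}
The summands are orthogonal, so
$\|\tX_p\|_F^2=\|\alpha_p\|^2+\|\beta_p\|^2+\|\gamma_p\|^2$. Let $A,B,C$ have columns
$\alpha_p,\beta_p,\gamma_p$.

The quadratic form of the self-adjoint operator $\Phi^*\Phi-I$ is
$\sum_{p\ne q}\ip{\tX_p}{\tX_q}$, and \eqref{eq:split} splits it into nine sums.
Three of them pair summands of the same type. With
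$E=(V^\top V)\odot(W^\top W)-I$, the first is
\[
\Big|\sum_{p\ne q}\ip{\alpha_p}{\alpha_q}\ip{v_p}{v_q}\ip{w_p}{w_q}\Big|
=|\tr(AEA^\top)|\le\Gamma\|A\|_F^2.
\]
The other six pair summands of different types. By Cauchy--Schwarz, the first is
\[
\Big|\sum_{p\ne q}\ip{\alpha_p}{u_q}\ip{v_p}{\beta_q}\ip{w_p}{w_q}\Big|
\le\Delta\|A^\top U\|_F\|V^\top B\|_F\le\Delta\sigma^2\|A\|_F\|B\|_F.
\]
The remaining sums are bounded in the same way after permuting the modes. Adding
all nine, and using $2\|A\|_F\|B\|_F\le\|A\|_F^2+\|B\|_F^2$ and its analogs, we get
\[
\Big|\sum_{p\ne q}\ip{\tX_p}{\tX_q}\Big|
\le(\Gamma+2\Delta\sigma^2)\big(\|A\|_F^2+\|B\|_F^2+\|C\|_F^2\big)
=\eps\sum_p\|\tX_p\|_F^2.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:pre}}\label{app:pre}

\begin{proof}
Since $\eps\le1/4$, Lemma~\ref{lem:orth} shows that $G=\Phi^*\Phi$ is invertible,
that $\|G^{-1}-I\|\le\eps/(1-\eps)$, and that $\|\Phi\|\le\sqrt{1+\eps}$. Define
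\[
\tD_p=P_p(\tQ_0-\tT_p),\qquad D=(\tD_1,\dots,\tD_r),\qquad \tQ=\tQ_0-\Phi G^{-1}D.
\]
Then $\Phi^*\tQ=\Phi^*\tQ_0-D=(\tT_1,\dots,\tT_r)$. Thus $\tQ-\tT_p$ is orthogonal
to $\mathbb{T}_p$ for every $p$, which is \eqref{eq:stat}. (As $\tQ$ lies in the
range of $\Phi$, it is the solution of least Frobenius norm.)

\medskip\noindent\textbf{Bounding the residual.}
For any tensor $\tZ$, pairing with a unit tensor of the form \eqref{eq:split} and
applying Cauchy--Schwarz gives
\begin{equation}\label{eq:proj}
\|P_p\tZ\|_F^2\le\|\tZ(\cdot,v_p,w_p)\|^2+\|\tZ(u_p,\cdot,w_p)\|^2
+\|\tZ(u_p,v_p,\cdot)\|^2.
\end{equation}
For $\tZ=\tQ_0-\tT_p$, the vector $\tZ(\cdot,v_p,w_p)$ is the $p$th column of $UE$,
with $E$ as in Appendix~\ref{app:orth}. We have $\|UE\|\le\sigma\Gamma$ and
$\|UE\|_F\le\|U\|_F\|E\|\le\sqrt r\,\Gamma$. The other two modes are alike, so
\[
\max_p\|\tD_p\|_F\le\sqrt3\,\sigma\Gamma,\qquad \|D\|\le\sqrt{3r}\,\Gamma.
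\]

\noindent\textbf{Bounding the correction.}
Write $\tQ_0-\tQ=\Phi D+\Phi(G^{-1}-I)D$. For $(x,y,z)\in\K$, inequality
\eqref{eq:proj} gives
$\|P_p(x\otimes y\otimes z)\|_F^2\le b_p^2c_p^2+a_p^2c_p^2+a_p^2b_p^2\le3m_p^2$.
Hence, by \eqref{eq:m},
\[
(\Phi D)(x,y,z)=\sum_p\ip{\tD_p}{P_p(x\otimes y\otimes z)}
\le3\sigma\Gamma\sum_pm_p\le3\Gamma\sigma^3.
\]
For the second term the Frobenius norm suffices:
\[
\|\Phi(G^{-1}-I)D\|_F\le\frac{\eps\sqrt{1+\eps}}{1-\eps}\sqrt{3r}\,\Gamma
\le3\Gamma\eps\sqrt r.
\]
Adding the two bounds proves \eqref{eq:close}.
\end{proof}

\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

\begin{proof}
Let $M=\tQ(x,y,z)=\|\tQ\|\ge1$. If $m_p=1$ for some $p$, then
$a_p,b_p,c_p\in\{\pm1\}$ and $(x,y,z)=(a_pu_p,b_pv_p,c_pw_p)$. In that case
$a_pb_pc_p=M\ge1$, so the point lies in $S_p$.

Otherwise, fix any $p$ and put $t=1-m_p\in(0,1]$. Write
\[
x=a_pu_p+x',\qquad y=b_pv_p+y',\qquad z=c_pw_p+z',
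\]
where $x'\perp u_p$, $y'\perp v_p$, $z'\perp w_p$, and
$\|x'\|^2+\|y'\|^2+\|z'\|^2=3t$. Expand $\tQ(x,y,z)$ by trilinearity. The terms with
exactly one primed vector vanish by \eqref{eq:stat}, which leaves
\begin{equation}\label{eq:expand}
M=a_pb_pc_p+a_p\tQ(u_p,y',z')+b_p\tQ(x',v_p,z')+c_p\tQ(x',y',w_p)+\tQ(x',y',z').
\end{equation}
The first term is at most $m_p^{3/2}\le1-t$. The last is at most
$M\|x'\|\|y'\|\|z'\|\le Mt^{3/2}$, by AM--GM. For the middle terms, $y'\perp v_p$
gives
\[
|\tQ_0(u_p,y',z')|=\Big|\sum_{q\ne p}\ip{u_q}{u_p}\ip{v_q}{y'}\ip{w_q}{z'}\Big|
\le\Delta\sigma^2\|y'\|\|z'\|.
\]
So $|\tQ(u_p,y',z')|\le\eta\|y'\|\|z'\|$ by \eqref{eq:close}, and likewise in the
other modes. The three middle terms therefore total at most $3\eta t$. Since
$M\ge1$ and $t\le1$, equation \eqref{eq:expand} now yields
\[
1-t^{3/2}\le M(1-t^{3/2})\le1-t+3\eta t.
\]
Cancelling $1$ and dividing by $t$ gives $1-\sqrt t\le3\eta$. Thus
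$m_p=(1-\sqrt t)(1+\sqrt t)\le6\eta$.
\end{proof}

\end{document}
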